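\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath,bm}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\M}{\bm{M}}
\newcommand{\W}{\bm{W}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\Z}{\bm{Z}}
\newcommand{\I}{\bm{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mob}{mob}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\title{Almost independent signs for random matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

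\begin{document}
\maketitle

\begin{abstract}
Let $\X_1(x),\dots,\X_K(x)$ be $d\times d$ contractions, each an affine function of the same $n$ random signs. The expectation of the product
$$\X_1(x)\X_2(x)\cdots\X_K(x)$$
is reproduced by $K$-wise independent signs, which cost about $K\log n$ random bits. We construct an explicit generator that reproduces it to within $\delta$ from $\widetilde O(K+\log(nd/\delta))$ bits, for any operator norm. Together with a lower bound, this determines the best seed length up to a polylogarithmic factor whenever $d\ge\max\{n,2^K,1/\delta\}$. The generator fools quantum algorithms with $K$ queries and $Q$ qubits using $\widetilde O(K+Q+\log(n/\delta))$ bits. A variant transfers every bound on the expected norm of a matrix Rademacher series, with its leading constant, to a seed of nearly logarithmic length. The proof expands the product into sums over index tuples and regroups these sums along matchings. The error is then controlled by a much shorter product of the same kind, so the generator can supply its own hash functions.
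\end{abstract}

\section{Introduction}
A standard tool of derandomization, due to Naor and Naor \cite{NN93}, has the following consequence. \emph{From $O(\log(n/\delta))$ random bits one can generate signs $x\in\{\pm1\}^n$ such that, for all real affine functions $f_1,\dots,f_K$ bounded by $1$ on the cube,}
\begin{equation}\label{eq:scalar}
\Big|\,\E\prod_{t=1}^K f_t(x)-\E\prod_{t=1}^K f_t(x^\circ)\Big|\le\delta .
\end{equation}
Here $x^\circ$ is uniform on $\{\pm1\}^n$. To see this, multiply out. The absolute values of the coefficients sum to at most one, and the generator moves the mean of each monomial by at most $\delta$.

The argument breaks down for matrices: $\mathrm{diag}(x)$ is a contraction, yet the norms of its coefficients sum to $n$. The usual substitute is exact independence.

\begin{prop}\label{prop:kwise}
From $O(K\log n)$ random bits one can generate $K$-wise independent uniform signs $x$. For such signs, $\E\,\X_1(x)\cdots\X_K(x)=\E\,\X_1(x^\circ)\cdots\X_K(x^\circ)$ for all affine matrix-valued functions $\X_t$.
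\end{prop}

\noindent This is how a random oracle is simulated for a quantum algorithm \cite{Zha12}, and how the trace method is derandomized. In random matrix theory one typically has $K\asymp\log d\asymp\log n$, so the cost is $\log^2n$ bits. For scalar sums, Gopalan, Kane and Meka \cite{GKM18} brought the corresponding cost down to nearly $\log n$. For matrices, it is the bottleneck in the small-space algorithm of \cite{DMVZ20}.

We ask whether \eqref{eq:scalar} has a matrix analogue, that is, whether the product $K\log n$ can be replaced by a sum. The formulation is ours, and to our knowledge nothing substantially better than Proposition \ref{prop:kwise} has been published at this level of generality. The answer is yes.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $n,d,K\ge2$ and $\delta\in(0,1/2)$, and put
$$N=K+\log(nd/\delta).$$
There is an explicit generator of signs $x\in\{\pm1\}^n$, with seed length $\widetilde O(N)$, that has the following property. Let $V$ be a real normed space of dimension at most $d$. Let $\X_1,\dots,\X_r$, with $r\le K$, be affine functions of $n$ variables whose values are operators on $V$. Assume that each $\X_t$ has norm at most $1$ at every point of $\{\pm1\}^n$. Then
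$$\norm{\E\,\X_1(x)\cdots\X_r(x)-\E\,\X_1(x^\circ)\cdots\X_r(x^\circ)}\le\delta .$$
\end{theorem}

\noindent The freedom to choose the norm lets us treat quantum algorithms that measure and discard qubits.

\begin{corollary}\label{cor:quantum}
There is an explicit generator with seed length $\widetilde O(K+Q+\log(n/\delta))$ that fools, to within $\delta$, every quantum algorithm that makes $K$ queries to an $n$-bit oracle and keeps $Q$ qubits of memory. Arbitrary channels are allowed between queries.
\end{corollary}

A Rademacher series is usually far smaller than its maximum over the cube, so Theorem \ref{thm:main} does not apply to it efficiently. A second seed repairs this.

\begin{theorem}\label{thm:series}
For the same parameters there is an explicit generator $x=x(u,u')$, with two independent seeds of length $\widetilde O(N)$, that has the following property. For Hermitian $d\times d$ matrices $\A_0,\dots,\A_n$, put
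$$\X(x)=\A_0+\sum_{i=1}^nx_i\A_i,\qquad \sigma=\Big\|\sum_{i=1}^n\A_i^2\Big\|^{1/2}.$$
Then with probability at least $1-\delta$ over $u$,
$$\norm{\E_{u'}\X(x)^r-\E\,\X(x^\circ)^r}\le\delta\,(\norm{\A_0}+\sigma)^r\qquad\text{for all }r\le K.$$
\end{theorem}

\noindent Some values of $u$ must be excluded. If a seed has $S$ bits, one output aligned with the coefficients of a scalar series already contributes $2^{-S}n^{K/2}\sigma^K$ to an even moment of order $K$.

\begin{corollary}\label{cor:norm}
Let $\eta\in(0,1]$. There is an explicit generator with seed length $\widetilde O(\eta^{-1}\log(d/\delta)+\log n)$ such that every series as above satisfies, with probability at least $1-\delta$,
$$\norm{\X(x)}\le(1+\eta)\,\E\norm{\X(x^\circ)}+C\sigma_*\sqrt{\eta^{-1}\log(d/\delta)},\qquad \sigma_*=\max_{\norm{a}_2\le1}\Big\|\sum_{i=1}^n a_i\A_i\Big\|.$$
\end{corollary}

\noindent Thus the sharp bounds from free probability \cite{BBvH23,BvH24} pass to the generator whenever they apply to the series. For a symmetric sign matrix we obtain $(2+2\eta+o(1))\sqrt d$, where the matrix Bernstein inequality gives only order $\sqrt{d\log d}$. The logarithm is avoided in the same way for subspace embeddings.

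\begin{corollary}\label{cor:ose}
Let $\eta\in(0,1]$ and $C\eta^{-2}(d+\log(1/\delta))\le m\le n$. From $\widetilde O(\log n+\log(d/\delta)\log(2/\eta))$ bits one can generate an $m\times n$ sign matrix $\bm G$ such that, for each real $n\times d$ isometry $\bm U$, we have $\|m^{-1}\bm U^{T}\bm G^{T}\bm G\bm U-\I\|\le\eta$ with probability at least $1-\delta$.
\end{corollary}

The term $\log d$ in Theorem \ref{thm:main} is necessary, by a familiar dimension count. Suppose $2\le K\le n/2$ and $d\ge n$, and consider any generator with $S$ seed bits that satisfies the conclusion. Take the largest $r\le K/2$ with $\binom nr\le d$, and let $\phi(x)$ be the unit vector with coordinates $\binom nr^{-1/2}\prod_{i\in P}x_i$, indexed by the $r$-sets $P$. It is obtained from a fixed unit vector by applying $r$ diagonal contractions that are linear in $x$.

Let $\bm\Pi$ be the projection onto the span of the vectors $\phi(x)$, as $x$ runs over the outputs of the generator. Then $\langle\phi,\bm\Pi\phi\rangle$ equals $1$ on every output, while its mean under $x^\circ$ is at most $2^S/\binom nr$. Hence $2^S\ge\frac12\binom nr$. Either $r=\lfloor K/2\rfloor$, or $\binom nr\ge\max\{n,d/n\}\ge\sqrt d$. In both cases
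$$S\ge\tfrac13\min\{\log d,\;K\log(n/K)\}-1 .$$
So for $K\le n/2$ and $d\ge\max\{n,2^K,1/\delta\}$, the better of Proposition \ref{prop:kwise} and Theorem \ref{thm:main} is optimal up to a factor polylogarithmic in the seed length. We do not claim that the term $K$ is necessary when $K$ is much larger than $\log d$. Replacing it by $K^{o(1)}$ would, however, fool all branching programs of polynomial size.

\begin{remark}\emph{Small-bias signs suffice when the expansion of the relevant trace has small total weight, as for lifts of graphs of small degree \cite{BL06,MOP20}. Matrix samplers \cite{GLSS18,XZ24,CW26} estimate the mean of a bounded matrix-valued function; they do not aim to reproduce the moments of a series. Wang, Lau and Zhou \cite{WLZ26} derandomize the bounds from free probability by polynomial-time algorithms that inspect the matrices. Our generators depend only on the numerical parameters.}
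\end{remark}

\noindent{\bf Notation.} Logarithms are to base $2$, the letter $C$ denotes absolute constants, and $\widetilde O(N)$ means $O(N\log^CN)$. A generator is \emph{explicit} if each output symbol can be computed from the seed and its index in time polynomial in the seed length and the symbol length. A superscript $\circ$ marks the uniformly random version of a vector. Norms of operators are operator norms. For $a,v\in\F_2^\nu$ we put $\chi_a(v)=(-1)^{\langle a,v\rangle}$. The \emph{weight} of a linear combination is the sum of the absolute values of its coefficients. For a tuple $v=(v_1,\dots,v_r)$, we write $\ker v$ for the partition of $[r]$ in which $t$ and $t'$ share a block exactly when $v_t=v_{t'}$. Finally, $\pi'\ge\pi$ means that $\pi$ refines $\pi'$, and $|\pi|$ is the number of blocks of $\pi$.

\section{Preliminaries}

All our randomness comes from two classical sources.

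\begin{prop}[\cite{NN93,AGHP92}]\label{prop:sources}
There are explicit generators for
\begin{enumerate}
\item[(a)] $n$ bits, every nonempty parity of which has bias at most $\epsilon$, with seed length $O(\log(n/\epsilon))$;
\item[(b)] $n$ uniform, $k$-wise independent elements of $\F_2^w$, with seed length $O(k(w+\log n))$.
\end{enumerate}
\end{prop}

Coincidences among indices are handled by M\"obius inversion on the partition lattice.

\begin{prop}[See Chapter 3 of \cite{Sta12}]\label{prop:mobius}
There are integers $\mob(\pi,\pi')$, with $\mob(\pi,\pi)=1$, such that
$$\one[\ker v=\pi]=\sum_{\pi'\ge\pi}\mob(\pi,\pi')\,\one[\ker v\ge\pi'],\qquad
\sum_{\pi'\ge\pi}|\mob(\pi,\pi')|\,\theta^{|\pi|-|\pi'|}=\prod_{j=1}^{|\pi|-1}(1+j\theta).$$
\end{prop}

We also use Auerbach's lemma: a finite-dimensional normed space has a basis of unit vectors $e_u$ whose coordinate functionals $e_u^*$ have norm one. Consequently
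\begin{equation}\label{eq:auerbach}
\norm{e_ue_v^*}=1,\qquad |e_u^*\M e_v|\le\norm{\M}\le\sum_{u',v'}|e_{u'}^*\M e_{v'}| .
\end{equation}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

The strategy loosely resembles that of Henriksen and Ward \cite{HW20}. They expand a random matrix product into sums over index tuples and use Baranyai's theorem to regroup the tuples into matchings. An estimate for independent variables applies to each matching, and what is left over is bounded deterministically. In our proof, a hash function produces the matchings, and the estimate is a second moment bound.

As in the method of gradually increasing independence \cite{KMN11,CRSW13,GKM18}, we hash the indices into $m$ buckets and put $x_i=s_iy_{h_i}$. The signs $y$ solve the same problem on only $m$ indices. After averaging over $y$, a nonconstant monomial survives only if each of its variables shares a bucket with another. A surviving monomial of high degree therefore carries a large matching of collisions.

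By the pigeonhole principle, $k$ pairs of this matching lie inside two stretches of the product, each of which involves $O(\sqrt{kK})$ of the monomial's variables. The rest of the product consists of contractions and can be discarded at the cost of a power of $d$. The two stretches have second moment about $m^{-k}$ if $(s,h)$ is fully random. The choice of a few stretches goes back to Alon and Maass \cite{AM88}, and a similar square root appears in \cite{GV20}. Paying a power of the dimension to reach a second moment is an idea of Forbes and Kelley \cite{FK18}, who build on \cite{HLV18}.

The decisive point is that this second moment is itself a combination of matrix products, of length $O(\sqrt{kK})$. So $(s,h)$ can be drawn from our own generator for shorter products. Let $\kappa$ be the ratio of $K\log n$ to the seed length we aim for. A suitable $m$ gives both subproblems a ratio of at most $\kappa^{3/4}$. After $O(\log\log\kappa)$ rounds, small-bias bits finish the job.

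\section{Key Ingredients}

We begin with two lemmas, whose proofs are in the appendices. The first turns conditions on coincidences into characters.

\begin{lemma}\label{lem:pattern}
Consider linear combinations of the characters $\prod_{t\le r}\chi_{a_t}(v_t)$, as functions of $v_1,\dots,v_r\in\F_2^\nu$.
\begin{enumerate}
\item[(a)] Each indicator $\one[\ker v\ge\pi]$ is such a combination of weight $1$.
\item[(b)] Each indicator $\one[\ker v=\pi]$ is such a combination of weight at most $r!$.
\item[(c)] Each function of $\ker v$ that is bounded by $1$ is such a combination of weight at most $r^{2r}$.
\end{enumerate}
\end{lemma}

\noindent The second is a rough tail bound, needed only for Theorem \ref{thm:series}.

\begin{lemma}\label{lem:rough}
Let $n=2^\nu$ and $q\ge\max\{2,\nu,\log d\}$. There is an explicit generator of signs $\xi\in\{\pm1\}^n$ with seed length $O(q\log q)$ such that, for all Hermitian $d\times d$ matrices $\A_i$,
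$${\bf Prob}\Big[\,\Big\|\sum_i\xi_i\A_i\Big\|>2^{C\log^2q}\,\Big\|\sum_i\A_i^2\Big\|^{1/2}\Big]\le2^{-q}.$$
\end{lemma}

The recursion needs a statement somewhat stronger than Theorem \ref{thm:main}. Hash values are not single bits, so we allow larger alphabets. With Theorem \ref{thm:series} in mind, we also record at which sign vectors the factors have to be contractions.

From now on indices $i$ range over $\F_2^\nu$. For a set $\T$ of sign vectors and a family $\A=(\A_i)_i$ of operators, write
$$\norm{\A}_\T=\max_{\alpha\in\T}\Big\|\sum_i\alpha_i\A_i\Big\|.$$
Consider a generator of symbols $z_i\in\F_2^w$ together with a nonempty \emph{test set} $\T$. We say that it has \emph{type} $(K,\nu,w,\Lambda)$ if every product
\begin{equation}\label{eq:product}
\bm F(z)=\prod_{t=1}^r\Big(\sum_i\chi_{b_t}(z_i)\,\A_{t,i}\Big),\qquad 1\le r\le K,\quad b_t\in\F_2^w,\quad \norm{\A_t}_\T\le1,
\end{equation}
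on every real normed space of dimension at most $2^\Lambda$, satisfies $\norm{\E\bm F(z)-\E\bm F(z^\circ)}\le2^{-\Lambda}$. Constant factors of norm at most one may be inserted anywhere in \eqref{eq:product} without counting towards $r$, since they can be absorbed into a neighbouring family. We call the type \emph{admissible} if its entries are positive integers and
\begin{equation}\label{eq:admissible}
\Lambda\ge\max\{\nu,\ w,\ K\log(2K)\}.
\end{equation}

The next proposition is the main step. It builds a generator out of one for shorter products and one for fewer indices.

\begin{prop}\label{prop:step}
Let $(K,\nu,w,\Lambda)$ be admissible, let $1\le\mu\le\nu$ be an integer, and put
$$k=\lceil26\Lambda/\mu\rceil,\qquad \ell=\big\lceil\sqrt{12kK}\,\big\rceil .$$
Suppose that $\omega_i=(s_i,h_i)\in\F_2^w\times\F_2^\mu$ comes from a generator of type $(4\ell,\nu,w+\mu,24\Lambda)$, with seed length $S_1$ and test set $\T_1$. Suppose that $y$ comes from an independent generator of type $(K,\mu,w,24\Lambda)$, with test set $\T_2$. Then
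$$z_i=s_i+y_{h_i}$$
has type $(K,\nu,w,\Lambda)$, with a test set $\T$ for which $\log|\T|\le\log|\T_1|+\log|\T_2|+S_1+5\Lambda$.
\end{prop}

\begin{proof}
Let $\T$ consist of all sign vectors of the three forms
$$\text{(T1)}\ \ \big(\chi_b(s_i)\,\alpha_{h_i}\big)_i,\qquad
\text{(T2)}\ \ \big(\chi_a(i)\,\chi_c(\omega_i)\big)_i,\qquad
\text{(T3)}\ \ \big(\chi_a(i)\,\alpha'_i\big)_i .$$
Here $a,b,c$ are arbitrary, $\alpha\in\T_2$, $\alpha'\in\T_1$, and $\omega=(s,h)$ is any output of the first generator. Each form contributes at most $2^{3\Lambda+S_1}|\T_1||\T_2|$ vectors, which gives the bound on $|\T|$.

Fix a product \eqref{eq:product}. For a tuple $\ii=(i_1,\dots,i_r)$, write $\A_\ii=\A_{1,i_1}\cdots\A_{r,i_r}$. We will use repeatedly that $K!\le K^K\le(2K)^K\le2^\Lambda$.

\medskip\noindent\emph{Step 1: making $y$ uniform.} For fixed $\omega$, the $t$-th factor of $\bm F$ equals
$$\sum_j\chi_{b_t}(y_j)\,\B_{t,j},\qquad \B_{t,j}=\sum_{i:\,h_i=j}\chi_{b_t}(s_i)\,\A_{t,i}.$$
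By (T1) we have $\norm{\B_t}_{\T_2}\le1$. Replacing $y$ by $y^\circ$ therefore changes the expectation by at most $2^{-24\Lambda}$ in norm. We take $y$ to be uniform for the rest of the proof.

\medskip\noindent\emph{Step 2: regrouping the tuples.} The coefficient of $\A_\ii$ in $\bm F(z)$ is $\prod_t\chi_{b_t}(z_{i_t})$. Let $\pi=\ker\ii$. Call a block $P$ of $\pi$ \emph{active} if $\sum_{t\in P}b_t\ne0$, and let $R=R(\pi)$ be the set of least elements of the active blocks. For $t\in R$, let $\beta_t\neq0$ be the sum of the $b_{t'}$ over the block of $t$. The coefficient is then
$$\prod_{t\in R}\chi_{\beta_t}(s_{i_t})\,\chi_{\beta_t}(y_{h_{i_t}}).$$

If $R$ is empty, the coefficient equals $1$, both for $z$ and for $z^\circ$. Otherwise its mean for $z^\circ$ is zero. Its mean over $y$ is also zero, unless the $\beta_t$ sum to zero on every block of the partition $\rho=\ker(h_{i_t})_{t\in R}$ of $R$. Such a partition has no singleton blocks. Hence
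\begin{equation}\label{eq:decomp}
\E_y\bm F(z)-\E\bm F(z^\circ)=\sum_{(\pi,\rho)}\bm\Phi_{\pi,\rho}(\omega),
\end{equation}
where
\begin{equation}\label{eq:phi}
\bm\Phi_{\pi,\rho}(\omega)=\sum_\ii\one[\ker\ii=\pi]\;\one[\ker(h_{i_t})_{t\in R}=\rho]\;\Big(\prod_{t\in R}\chi_{\beta_t}(s_{i_t})\Big)\A_\ii .
\end{equation}
The sum in \eqref{eq:decomp} has at most $K^{2K}\le2^{2\Lambda}$ terms. In each of them $R$ is nonempty and all blocks of $\rho$ have at least two elements.

Apply Lemma \ref{lem:pattern}(b) to both indicators. The scalar coefficient in \eqref{eq:phi} becomes a combination, of weight at most $2^{2\Lambda}$, of functions
\begin{equation}\label{eq:psi}
\prod_{t=1}^r\psi_t(i_t),\qquad \psi_t(i)=\chi_{a_t}(i)\,\chi_{c_t}(\omega_i),\qquad c_t=0\ \text{ for }t\notin R .
\end{equation}
The coefficients of this combination depend on neither $\ii$ nor $\omega$.

\medskip\noindent\emph{Step 3: the terms with $|R|\le\ell$.} Each function \eqref{eq:psi} contributes the product $\prod_t\sum_i\psi_t(i)\A_{t,i}$. Its factors with $t\notin R$ are constant, and have norm at most one by (T2). For $t\in R$, the family $(\chi_{a_t}(i)\A_{t,i})_i$ has $\T_1$-norm at most one by (T3). So the guarantee of the first generator applies.

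Moreover $\E\bm\Phi_{\pi,\rho}(\omega^\circ)=0$. Indeed, the indices $i_t$ with $t\in R$ are distinct in \eqref{eq:phi}, each $\beta_t$ is nonzero, and $s^\circ$ is independent of $h^\circ$. We conclude that
\begin{equation}\label{eq:short}
\norm{\E\bm\Phi_{\pi,\rho}(\omega)}\le2^{2\Lambda-24\Lambda}.
\end{equation}

\medskip\noindent\emph{Step 4: locating a matching when $p=|R|>\ell$.} A block of $\rho$ with $j\ge2$ elements contains $\lfloor j/2\rfloor\ge j/3$ disjoint pairs. So there are at least $p/3$ disjoint pairs, each inside a block of $\rho$. Cut $[r]$ into $g=\lceil p/\ell\rceil\le2p/\ell$ consecutive intervals, each containing at most $\ell$ elements of $R$. Every pair lies in the union of at most two intervals. One such union therefore contains at least
$$\frac p{3g^2}\ge\frac{\ell^2}{12p}\ge\frac{\ell^2}{12K}\ge k$$
pairs. Keep $k$ of them, and call this matching $\mathcal M$. Let $J_1,J_2$ be the two intervals from left to right, with $J_2$ empty if only one is involved. Define
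$$\Xi(\ii)=\one\big[\text{the $2k$ indices $i_t$ at the ends of $\mathcal M$ are distinct}\big]\prod_{\{t,t'\}\in\mathcal M}\one[h_{i_t}=h_{i_{t'}}].$$

We have $\Xi(\ii)=1$ whenever both indicators in \eqref{eq:phi} equal one. So we may multiply the summand of \eqref{eq:phi} by $\Xi$ before expanding those indicators. Thus $\bm\Phi_{\pi,\rho}$ is a combination, of weight at most $2^{2\Lambda}$, of sums
$$\bm\Theta=\sum_\ii\Xi(\ii)\prod_{t=1}^r\psi_t(i_t)\A_{t,i_t}
=\M_0\Big(\sum_\jj\Xi(\jj)\,\W_1(\jj)\,\M_1\,\W_2(\jj)\Big)\M_2 .$$
On the right, $\jj=(j_t)$ runs over the assignments of indices to $J_1\cup J_2$, which are the only positions that $\Xi$ sees. The operator $\W_1(\jj)$ is the ordered product of $\psi_t(j_t)\A_{t,j_t}$ over $t\in J_1$, and $\W_2(\jj)$ is the same for $J_2$. The operators $\M_0,\M_1,\M_2$ are the products of the factors $\sum_i\psi_t(i)\A_{t,i}$ before, between and after the two intervals.

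By (T2), these last three operators have norm at most one for every output $\omega$. So \eqref{eq:auerbach} gives
\begin{equation}\label{eq:entries}
\norm{\bm\Theta}\le\sum_{u_1,u_2,u_3,u_4}|H_u|,\qquad
H_u=\sum_\jj\Xi(\jj)\,\big(e_{u_1}^*\W_1(\jj)e_{u_2}\big)\big(e_{u_3}^*\W_2(\jj)e_{u_4}\big).
\end{equation}
There are at most $2^{4\Lambda}$ quadruples $u$.

\medskip\noindent\emph{Step 5: the second moment.} The square $H_u^2$ is the $(u_1,u_4)$ entry of
\begin{equation}\label{eq:square}
\sum_{\jj,\jj'}\Xi(\jj)\,\Xi(\jj')\;\W_1(\jj)\,e_{u_2}e_{u_3}^*\,\W_2(\jj)\,e_{u_4}e_{u_1}^*\,\W_1(\jj')\,e_{u_2}e_{u_3}^*\,\W_2(\jj').
\end{equation}
The three rank-one operators are constant and have norm one.

We first compare $\omega$ with $\omega^\circ$. By Lemma \ref{lem:pattern}(a) and (b), the function $\Xi$ is a combination of weight at most $(2k)!\le K!$ of characters of the indices and hash values at the ends of $\mathcal M$. These ends lie in $R$. So \eqref{eq:square} is a combination, of weight at most $2^{2\Lambda}$, of products in which only positions from $R\cap(J_1\cup J_2)$ depend on $\omega$. Each such position occurs twice, which makes at most $4\ell$ factors. As in Step 3, (T2) and (T3) allow us to apply the guarantee of the first generator:
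$$\big|\E H_u(\omega)^2-\E H_u(\omega^\circ)^2\big|\le2^{2\Lambda-24\Lambda}.$$

Next we evaluate the uniform case. In the term $(\jj,\jj')$ of \eqref{eq:square}, everything that depends on $\omega^\circ$ is collected in the scalar
$$\Xi(\jj)\,\Xi(\jj')\prod_{t\in J_1\cup J_2}\chi_{c_t}(\omega^\circ_{j_t})\,\chi_{c_t}(\omega^\circ_{j'_t}).$$
Since the $\omega_i^\circ$ are independent and identically distributed, its expectation is a function of $\ker(\jj,\jj')$ alone. This function is at most $\E\,\Xi(\jj)\le2^{-k\mu}$ in absolute value, because $\Xi(\jj)$ requires $k$ collisions among $2k$ distinct indices. By Lemma \ref{lem:pattern}(c), it is a combination of characters of $(\jj,\jj')$ of weight at most $(2K)^{4K}2^{-k\mu}\le2^{4\Lambda-26\Lambda}$.

For each character, the sum over $(\jj,\jj')$ factors into operators $\sum_i\chi_a(i)\A_{t,i}$ and the rank-one operators. All of these have norm at most one. Therefore $\E H_u(\omega^\circ)^2\le2^{-22\Lambda}$, and so $\E H_u(\omega)^2\le2\cdot2^{-22\Lambda}$. By \eqref{eq:entries} and the Cauchy--Schwarz inequality,
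\begin{equation}\label{eq:long}
\norm{\E\bm\Phi_{\pi,\rho}(\omega)}\le2^{2\Lambda}\cdot2^{4\Lambda}\cdot\sqrt2\cdot2^{-11\Lambda}=\sqrt2\cdot2^{-5\Lambda}.
\end{equation}

The bound \eqref{eq:short} is smaller than \eqref{eq:long}. Summing over \eqref{eq:decomp} and adding the error from Step 1, we obtain a total of at most $\sqrt2\cdot2^{-3\Lambda}+2^{-24\Lambda}\le2^{-\Lambda}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:series}}

We first iterate Proposition \ref{prop:step}.

\begin{corollary}\label{cor:all}
Every admissible type $(K,\nu,w,\Lambda)$ with $\Lambda\ge2$ is achieved by an explicit generator for which both the seed length and $\log|\T|$ are $O(\Lambda\log^{16}\Lambda)$.
\end{corollary}

\begin{proof}
Put $\kappa=K\nu/\Lambda$, and note that $\kappa\le\nu\le\Lambda$ by \eqref{eq:admissible}. We prove by induction on $D\ge0$ that, if $\log\kappa\le24\,(4/3)^D$, then both quantities can be made at most $C_0\,96^D\Lambda$. Here $C_0\ge1$ is an absolute constant.

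Suppose first that $\kappa\le2^{24}$. Take the $w2^\nu$ bits of $z$ from Proposition \ref{prop:sources}(a), with $\epsilon=2^{-\Lambda-K\nu}$. The seed length is $O(\Lambda)$. Let $\T$ consist of the $2^\nu$ vectors $(\chi_a(i))_i$. Fourier inversion gives $\norm{\A_{t,i}}\le\norm{\A_t}_\T\le1$. The product \eqref{eq:product} expands into at most $2^{K\nu}$ terms, each a parity of the bits of $z$ times an operator of norm at most one. So the error is at most $2^{-\Lambda}$.

Now suppose that $\kappa>2^{24}$. Apply Proposition \ref{prop:step} with $\mu=\lceil\nu\kappa^{-1/3}\rceil$. Since $\nu\kappa^{-1/3}\ge1$, we have $\mu\le2\nu\kappa^{-1/3}\le\nu$. Since $\mu\le\Lambda$, we have $k\le27\Lambda/\mu$, and therefore
$$\ell\le19\sqrt{\Lambda K/\mu}\le19K\kappa^{-1/3}.$$
In particular $4\ell\le K$, so both auxiliary types are admissible. Their values of $\kappa$ are
$$\frac{4\ell\,\nu}{24\Lambda}\le4\kappa^{2/3}\le\kappa^{3/4}\qquad\text{and}\qquad\frac{K\mu}{24\Lambda}\le\kappa^{3/4}.$$
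By induction, their seed lengths and the logarithms of the sizes of their test sets are at most $24C_0\,96^{D-1}\Lambda$. The new seed length is at most $48C_0\,96^{D-1}\Lambda$, and $\log|\T|\le72C_0\,96^{D-1}\Lambda+5\Lambda$. This completes the induction.

The least suitable $D$ satisfies $96^D=O(\log^{16}\Lambda)$, because $96<(4/3)^{16}$. Computing $z_i$ takes one call to each auxiliary generator, and so at most $2^D$ calls to small-bias generators.
\end{proof}

In the remaining proofs we take $\nu=\lceil\log n\rceil$ and give the unused indices zero coefficients.

\medskip\noindent\emph{Proof of Theorem \ref{thm:main}.} Choose $\Lambda=\lceil CN\log N\rceil$, so that $(K,\nu,1,\Lambda)$ is admissible, $d\le2^\Lambda$, and $2^{K-\Lambda}\le\delta$. Take $z$ from Corollary \ref{cor:all}, and put $x_i=(-1)^{z_i}$.

Write $\X_t(x)=\A_{t,0}+\sum_ix_i\A_{t,i}$. For every sign vector $\alpha$, the constant part and the linear part equal $(\X_t(\alpha)+\X_t(-\alpha))/2$ and $(\X_t(\alpha)-\X_t(-\alpha))/2$. Both therefore have norm at most one. The product splits into at most $2^K$ terms, each constant or of the form \eqref{eq:product}. The total error is at most $2^{K-\Lambda}$. \qed

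\medskip\noindent\emph{Proof of Theorem \ref{thm:series}.} Put $\Lambda=\lceil C_1N\log^2N\rceil$. Let $z=z(u')$ have type $(K,\nu,1,\Lambda)$ and test set $\T$, as in Corollary \ref{cor:all}. Let $\xi=\xi(u)$ come from Lemma \ref{lem:rough} with $q=\Lambda+\lceil\log|\T|\rceil$, and put $L=2^{C\log^2q}$. Since $\log L=O(\log^2\Lambda)$, a large enough constant $C_1$ gives $2^{-\Lambda}L^K\le\delta$. The generator is $x_i=\xi_i(-1)^{z_i}$, and its seed length is $\widetilde O(N)$.

For each $\alpha\in\T$, the family $(\alpha_i\A_i)_i$ has the same sum of squares as $(\A_i)_i$. By a union bound, $\norm{(\xi_i\A_i)_i}_\T\le L\sigma$ with probability at least $1-|\T|2^{-q}\ge1-\delta$.

Fix such a $\xi$, and regard $\mathbb C^d$ as a real space of dimension $2d\le2^\Lambda$. Split $\X(x)^r$ into $2^r$ products of constant and linear parts. After rescaling, the guarantee for $z$ shows that replacing $z$ by $z^\circ$ changes the expectation by at most
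$$2^{-\Lambda}(\norm{\A_0}+L\sigma)^r\le\delta\,(\norm{\A_0}+\sigma)^r .$$
With $z^\circ$ in place of $z$, the vector $x$ is uniform. \qed

\medskip\noindent\emph{Proof of Corollary \ref{cor:quantum}.} Let $V$ be the space of complex $2^Q\times2^Q$ matrices with the trace norm. Its real dimension is $2\cdot4^Q$, and channels are contractions on it. The query unitary $\bm O_x$ is affine in the signs $x$. A query is the composition of $\M\mapsto\bm O_x\M$ and $\M\mapsto\M\bm O_x^*$, which are isometries of $V$ and affine in $x$. The initial state has norm one, and the acceptance probability is given by a functional of norm at most one. Apply Theorem \ref{thm:main} with $2K$ factors. \qed

\medskip\noindent\emph{Proof of Corollary \ref{cor:norm}.} Let $K$ be the least even integer that is at least $2\eta^{-1}\ln(4d/\delta)$. Apply Theorem \ref{thm:series} with $2^{-K}\delta$ in place of $\delta$. Put $\gamma=(\E\norm{\X(x^\circ)}^K)^{1/K}$. Then
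$$\gamma\ge\norm{\E\X(x^\circ)^2}^{1/2}\ge\tfrac12(\norm{\A_0}+\sigma).$$
So outside a set of $u$ of probability $\delta/2$, we have $\E_{u'}\tr\X(x)^K\le2d\gamma^K$. By Markov's inequality, $\norm{\X(x)}\le(4d/\delta)^{1/K}\gamma\le(1+\eta)\gamma$ with total probability at least $1-\delta$.

The function $x\mapsto\norm{\X(x)}$ is convex and $\sigma_*$-Lipschitz. Talagrand's inequality \cite{Tal96} states that such a function of independent signs has sub-Gaussian deviations from its mean, at scale $C\sigma_*$. Hence $\gamma\le\E\norm{\X(x^\circ)}+C\sigma_*\sqrt K$. \qed

\medskip\noindent\emph{Proof of Corollary \ref{cor:ose}.} Put $\Y=m^{-1/2}\bm G\bm U$, and let $K$ be the least even integer that is at least $\log(4d/\delta)$. For independent signs, \cite[Theorem 4.6.1]{Ver18} gives
$$\|\Y^T\Y-\I\|\le C\big(\sqrt{(d+t)/m}+(d+t)/m\big)$$
with probability at least $1-2e^{-t}$. Integrating, and using the assumption on $m$, we get $\E\|\Y^T\Y-\I\|^K\le(\eta/4)^K$.

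The matrix $\X=\left(\begin{smallmatrix}0&\Y\\ \Y^T&0\end{smallmatrix}\right)$ is a series in the $mn$ entries of $\bm G$, with $\A_0=0$ and $\sigma=1$. The matrix $(\Y^T\Y-\I)^K$ is a diagonal block of $(\X^2-\I)^K$, which is a combination of powers of $\X$ of weight $2^K$. Apply Theorem \ref{thm:series} with degree $2K$ and error $(\eta/8)^K\le\delta/2$. For all good $u$,
$$\E_{u'}\tr(\Y^T\Y-\I)^K\le2d(\eta/4)^K .$$
By Markov's inequality, the conditional probability of failure is at most $2d\,4^{-K}\le\delta/2$. \qed

\section{Conclusion and Future Directions}
For products of $K$ matrix contractions in $n$ common signs, the cost $K\log n$ of bounded independence can be replaced by $K+\log(nd/\delta)$, up to a polylogarithmic factor. The same seed length suffices to reproduce the first $K$ moments of any matrix Rademacher series, outside an event of probability $\delta$.

We have not tried to optimize the polylogarithmic factor. Removing it would give sample spaces of polynomial size when $K=O(\log n)$ and $d,1/\delta\le n^{O(1)}$. It would also be useful to treat summands with general distributions, such as the rare Bernoulli variables that arise in sampling. Step 2 of our proof uses the fact that a product of characters is a character, so that case appears to need a further idea.

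\appendix

\section{Proof of Lemma \ref{lem:pattern}}

\begin{proof}
Average $\prod_t\chi_{a_t}(v_t)$ over all $(a_1,\dots,a_r)$ that sum to zero on each block of $\pi$. By orthogonality of characters, the result is $1$ if $v$ is constant on each block, and $0$ otherwise. This proves (a). Part (b) follows from (a) and Proposition \ref{prop:mobius}, since the second identity there, at $\theta=1$, gives total weight $|\pi|!\le r!$. Part (c) follows from (b), because $[r]$ has at most $r^r$ partitions.
\end{proof}

\section{Proof of Lemma \ref{lem:rough}}

\begin{proof}
We show that a large norm forces a sum over distinct indices to be large, and that this sum is small with high probability. In the scalar case this device is due to Schmidt, Siegel and Srinivasan \cite{SSS95}. The treatment of repeated indices follows Pisier \cite{Pis00}.

Put $\sigma^2=\|\sum_i\A_i^2\|$, which we may assume to be positive. If $\nu\le40\log q$, take $\xi_i=1$ for all $i$. Then $\|\sum_i\A_i\|\le\sqrt n\,\sigma\le q^{20}\sigma$.

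Otherwise, put $\mu=\lceil\nu/2\rceil$, $m=2^\mu$ and $k=\lceil6q/\mu\rceil$. Let the pairs $(s_i,h_i)\in\{\pm1\}\times[m]$ be uniform and $4k$-wise independent. By Proposition \ref{prop:sources}(b), this takes $O(q)$ bits. Put $\B_j=\sum_{i:h_i=j}s_i\A_i$. We claim that
\begin{equation}\label{eq:claim}
{\bf Prob}\Big[\,\Big\|\sum_j\B_j^2\Big\|^{1/2}>5k^2\sigma\Big]\le2^{-2q}.
\end{equation}
Granting this, put $\xi_i=s_i\xi'_{h_i}$, where $\xi'$ is built independently by the same procedure on $m$ indices. Then $\sum_i\xi_i\A_i=\sum_j\xi'_j\B_j$. There are at most $\log q+1$ rounds. Each uses $O(q)$ bits, loses a factor $O(q^2)$, and fails with probability at most $2^{-2q}$ given the earlier rounds. The lemma follows.

To prove \eqref{eq:claim}, let $\Y_i$ be the $md\times d$ matrix whose $h_i$-th block is $s_i\A_i$ and whose other blocks are zero. Put $\Y=\sum_i\Y_i$. Then $\Y^*\Y=\sum_j\B_j^2$, and both $\sum_i\Y_i^*\Y_i$ and $\sum_i\Y_i\Y_i^*$ have norm at most $\sigma^2$. Define
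$$\Z=\sum_{i_1,\dots,i_{2k}\text{ distinct}}\Y_{i_1}^*\Y_{i_2}\cdots\Y_{i_{2k-1}}^*\Y_{i_{2k}},$$
and let $\bm S_\pi$ be the same sum taken over the tuples with $\ker\ii\ge\pi$.

We first bound $\bm S_\pi$. Give each block of $\pi$ with at least two elements its own tensor factor $\mathbb C^n$, which carries the common index of that block. Then $\bm S_\pi$ is a product of $2k$ operators, each tensored with an identity:
\begin{itemize}
\item a singleton block contributes $\Y$ or $\Y^*$;
\item the first position of a larger block contributes the block row formed by the $\Y_i$ or the $\Y_i^*$;
\item its last position contributes the corresponding block column;
\item each position in between contributes the corresponding block diagonal matrix.
\end{itemize}
The last three kinds have norm at most $\sigma$. There are at most $|\pi|$ singletons. So if $\theta=\sigma/\norm{\Y}\le1$, then $\norm{\bm S_\pi}\le\norm{\Y}^{2k}\theta^{2k-|\pi|}$.

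Suppose that $\norm{\Y}>5k^2\sigma$. Proposition \ref{prop:mobius}, applied to the partition into singletons, gives
$$\norm{\Z-(\Y^*\Y)^k}\le\norm{\Y}^{2k}\Big(\prod_{j=1}^{2k-1}(1+j\theta)-1\Big)\le(e^{2/5}-1)\norm{\Y}^{2k}\le\tfrac12\norm{\Y}^{2k}.$$
Hence $\norm{\Z}\ge\frac12\norm{\Y}^{2k}>\sigma^{2k}$.

On the other hand, with $\A_\ii=\A_{i_1}\cdots\A_{i_{2k}}$,
$$\Z=\sum_{i_1,\dots,i_{2k}\text{ distinct}}s_{i_1}\cdots s_{i_{2k}}\prod_{t=1}^k\one[h_{i_{2t-1}}=h_{i_{2t}}]\;\A_\ii .$$
The squared Frobenius norm of $\Z$ involves at most $4k$ indices at a time, so its expectation is the same as under full independence. Only pairs of tuples with the same underlying set contribute, each with a coefficient in $[0,m^{-k}]$. Using $2|\tr\A_\ii^*\A_{\ii'}|\le\norm{\A_\ii}_F^2+\norm{\A_{\ii'}}_F^2$, and then summing over one index at a time, we get
$$\E\norm{\Z}_F^2\le m^{-k}(2k)!\sum_\ii\norm{\A_\ii}_F^2\le m^{-k}(2k)!\;d\,\sigma^{4k}.$$
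Finally, $(2k)^2\le(14q)^2\le q^{10}\le m^{1/2}$, so $(2k)!\le m^{k/2}$. By Markov's inequality, the probability in \eqref{eq:claim} is at most $d\,m^{-k/2}\le2^{q-3q}$.
\end{proof}

\end{document}
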